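\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title{A Short Proof of the Strong Converse Exponents of Privacy Amplification and Soft Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yu determined the strong converse exponents of privacy amplification and soft covering under the R\'enyi divergence of every order $\beta\in(0,\infty)$. Their formulas involve a two-parameter R\'enyi conditional entropy and a two-parameter R\'enyi mutual information. We derive both formulas, for all orders and all rates, from one estimate on the moments of a sum of nonnegative random variables. The proof is self-contained and rests on the inequalities of H\"older and Jensen and the computation of one derivative. It uses no types, no variational expression, no minimax theorem and no earlier coding theorem. It also gives upper and lower bounds at every blocklength $n$, which differ by $O(\sqrt n)$ for $\beta\le1$ and by a constant for $\beta>1$.
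\end{abstract}

\section{Introduction}
R\'enyi information measures describe how fast many coding tasks succeed or fail. Two basic examples are privacy amplification, in which a source is hashed to a key that should be uniform and independent of some side information, and soft covering, in which a random codebook should reproduce the output distribution of a channel. If the key is too long or the codebook too small, the order-$\beta$ R\'enyi divergence from the ideal distribution grows linearly with the blocklength. The slope is called the strong converse exponent.

For privacy amplification, the exponent was found by Hayashi and Tan~\cite{HT} for $\beta\in[1,2]$ and by Berta and Yao~\cite{BY} for $\beta=\frac12$. Li, Li and Yu~\cite{LLY}, independently of~\cite{BY}, settled both problems for all $\beta\in(0,\infty)$. Most of their work goes into achievability. For privacy amplification they combine a variational expression, Sion's minimax theorem, a coding theorem of Csisz\'ar~\cite{Csiszar} and a moment bound for higher-order universal hashing~\cite{PB}. For soft covering they use the method of types and extend the strong packing-covering lemma of~\cite{Yu} to i.i.d.\ codes.

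Later work on quantum systems gives other proofs for part of the range of orders. Rubboli and Tomamichel~\cite{RT} treat privacy amplification at $\beta=\frac12$. Li, Qiu and Zhang~\cite{LQZ2} treat soft covering for $\beta\ge\frac12$ and privacy amplification for $\beta>2$, using $K$-functionals and interpolation theory below order one. Li and Li~\cite{LL} treat convex splitting, whose classical case contains soft covering at $\beta=\frac12$. Their achievability proof changes the measure, and relies on a variational expression, the minimax theorem, a covering bound in relative entropy and a comparison between two rates. For one-shot bounds on privacy amplification aimed at the second-order regime, see~\cite{BCT}.

\subsection{Our Contributions}
\begin{enumerate}
\item We prove the two exponent theorems of~\cite{LLY} by a single argument. In both problems the likelihood ratio between the real and the ideal distribution is a sum over a random sample of points of $\X$. The sample is the codebook in soft covering and one bin of the hash function in privacy amplification. Theorem~\ref{thm:main} estimates the moments of any such sum.

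\item The main simplification is for $\beta<1$. An exact identity, Eq.~\eqref{eq:identity}, writes the moment as the converse bound times a correction factor. H\"older's and Jensen's inequalities bound this factor in terms of one information density. At the optimal auxiliary order, the mean of that density cancels by the first-order condition, and only its standard deviation remains.

\item The resulting bounds hold at every blocklength and for every key or codebook size, with explicit error terms.
\end{enumerate}

Several ingredients are borrowed. The tilted distributions that we use are the optimizers in the variational expressions of~\cite{LLY}. Tilting at the optimal parameter is the usual device in the proof of Cram\'er's theorem~\cite{DZ}. Averaging out all terms of a sum but one by Jensen's inequality is familiar from~\cite{Hayashi,YAG,YT}. Our optimality argument is the Arimoto-type argument~\cite{Arimoto} that~\cite{LLY} gives for soft covering, and we observe that it applies to hash functions as well. For $\beta>1$ we use Rosenthal's inequality for nonnegative variables~\cite{Rosenthal} and include its standard short proof. Noncommutative inequalities of that kind were applied to these two tasks in~\cite{LQZ1,LQZ2}. No cited result is needed in the proofs.

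\subsection{Organization}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:sample} proves the moment estimate. Sections~\ref{sec:pa} and~\ref{sec:sc} specialize it to privacy amplification and to soft covering, and Section~\ref{sec:con} closes with some remarks.

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Basic Notation}
Fix a distribution $P_{XY}$ on a finite set $\X\times\Y$. We delete all symbols of zero marginal probability, which changes none of the quantities below. Logarithms are to base $2$, and $0\log0=0$. We write $|a|^+=\max\{a,0\}$ and $[M]=\{1,\dots,M\}$, and the superscript $\times n$ denotes an $n$-fold product.

We use two elementary inequalities. First,
\begin{equation}\label{eq:super}
\sum_i a_i^p\le\Big(\sum_i a_i\Big)^p\qquad\text{for } a_i\ge0,\ p\ge1.
\end{equation}
Second, every real random variable $W$ with finitely many values satisfies
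\begin{equation}\label{eq:soft}
\E\log(1+2^W)\le1+|\E W|^++\tfrac12\sqrt{\Var W}.
\end{equation}
Indeed, $\log(1+2^W)\le1+|W|^+\le1+|\E W|^++|W-\E W|^+$, and the last term has mean $\frac12\E|W-\E W|\le\frac12\sqrt{\Var W}$.

\subsection{R\'enyi Divergence and Information Measures}
For distributions $P$ and $Q$ with $Q>0$, the R\'enyi divergence is $D_\beta(P\|Q)=\frac1{\beta-1}\log\sum P^\beta Q^{1-\beta}$ if $\beta\ne1$, and $D_1(P\|Q)=\sum P\log\frac PQ$. For $\alpha,\beta>0$ with $\alpha\ne1$, the two-parameter conditional entropy~\cite{HT,RGT} and mutual information~\cite{LLY} are
\begin{align}
\widetilde H_{\alpha,\beta}(X|Y)&:=\frac{\alpha}{\beta(1-\alpha)}\log\sum_yP_Y(y)\Big(\sum_xP_{X|Y}^\alpha(x|y)\Big)^{\beta/\alpha},\label{eq:H}\\
\widetilde I_{\alpha,\beta}(X:Y)&:=\frac{\alpha}{\beta(\alpha-1)}\log\sum_yP_Y(y)\Big(\sum_xP_X^{1-\alpha}(x)P_{X|Y}^\alpha(x|y)\Big)^{\beta/\alpha}.\label{eq:I}
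\end{align}
At $\alpha=1$ they are defined to be the Shannon quantities $H(X|Y)$ and $I(X:Y)$. On the diagonal we write $H_\beta(X|Y):=\widetilde H_{\beta,\beta}(X|Y)$ and $I_\beta(X:Y):=\widetilde I_{\beta,\beta}(X:Y)=D_\beta(P_{XY}\|P_X\times P_Y)$.

\section{Moments of a Sum over a Random Sample}\label{sec:sample}

\subsection{Problem and Main Result}
Let $\mu:\X\to(0,\infty)$. A \emph{sample of intensity $\mu$} is a finite family $U=(U_i)_i$ of random variables with values in $\X\cup\{*\}$ such that $\sum_i\Prob\{U_i=x\}=\mu(x)$ for all $x\in\X$. We call the sample \emph{independent} if the $U_i$ are independent. The symbol $*$ is a blank, and every function $g$ on $\X$ is extended by $g(*)=0$. Thus
\begin{equation}\label{eq:mean}
\E\sum_ig(U_i)=\sum_x\mu(x)g(x).
\end{equation}
Put
\begin{equation}
r_y(x):=\frac{P_{X|Y}(x|y)}{\mu(x)},\qquad S_y:=\sum_ir_y(U_i).
\end{equation}
By Eq.~\eqref{eq:mean}, $\E S_y=1$ for every $y$. With $Y\sim P_Y$ independent of $U$, we want to estimate
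\begin{equation}
\sD_\beta(U):=\frac1{\beta-1}\log\E S_Y^\beta\quad(\beta\ne1),\qquad\sD_1(U):=\E[S_Y\log S_Y].
\end{equation}

Fix $\beta\in(0,\infty)$, and for $\alpha>0$ define
\begin{equation}
K_\alpha(y):=\sum_x\mu(x)r_y(x)^\alpha,\qquad\Phi_\alpha:=\sum_yP_Y(y)K_\alpha(y)^{\beta/\alpha}.
\end{equation}
Let $\Delta_{\alpha,\beta}:=\frac1{\beta-1}\log\Phi_\alpha$ for $\beta\ne1$, and $\Delta_{1,1}:=\sum_{x,y}P_{XY}(x,y)\log r_y(x)$. Our approximation to $\sD_\beta(U)$ is
\begin{equation}\label{eq:G}
G_\beta(\mu):=\begin{cases}\max\limits_{\alpha\in[\beta,1]}\Delta_{\alpha,\beta},&\beta\in(0,1)\\ |\Delta_{\beta,\beta}|^+,&\beta\in[1,\infty).\end{cases}
\end{equation}
To state the error, introduce the tilted distribution
\begin{equation}\label{eq:tilt}
Q_\alpha(y):=\frac{P_Y(y)K_\alpha(y)^{\beta/\alpha}}{\Phi_\alpha},\qquad Q_\alpha(x|y):=\mu(x)\ell_y(x),\qquad\text{where }\ \ell_y(x):=\frac{r_y(x)^\alpha}{K_\alpha(y)}.
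\end{equation}
Let $W_\alpha$ be the random variable $\log\ell_y(x)$ with $(x,y)$ drawn from $Q_\alpha$. For $\beta\le1$, set
\begin{equation}
\sigma:=\max_{\alpha\in[\beta,1]}\sqrt{\Var W_\alpha}.
\end{equation}
This is finite, since $Q_\alpha$ has the same support as $P_{XY}$ and $\Var W_\alpha$ is therefore continuous in $\alpha$. Multiplying $\mu$ by a constant leaves $Q_\alpha$ unchanged and only shifts $W_\alpha$, so it does not change $\sigma$. Finally, let
\begin{equation}\label{eq:delta}
\delta_n:=\begin{cases}1+\frac12\sigma\sqrt n,&\beta\in(0,1]\\ \beta^2/(\beta-1),&\beta\in(1,\infty).\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,\infty)$. Every sample $U$ of intensity $\mu$ satisfies $\sD_\beta(U)\ge G_\beta(\mu)$. If $U$ is independent, then also $\sD_\beta(U)\le G_\beta(\mu)+\delta_1$.
\end{theorem}

\begin{corollary}\label{cor:n}
For the source $P_{XY}^{\times n}$, every sample $U$ of intensity $\mu^{\times n}$ satisfies $\sD_\beta(U)\ge nG_\beta(\mu)$. If $U$ is independent, then also $\sD_\beta(U)\le nG_\beta(\mu)+\delta_n$. Here $G_\beta(\mu)$ and $\delta_n$ are computed from the single-letter pair $(P_{XY},\mu)$.
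\end{corollary}
\begin{IEEEproof}
For the pair $(P_{XY}^{\times n},\mu^{\times n})$, the functions $r$, $K_\alpha$, $\ell$ and $Q_\alpha$ are products over the $n$ letters. Hence $\Phi_\alpha$ becomes $\Phi_\alpha^n$, and $W_\alpha$ becomes a sum of $n$ independent copies of itself. So $G_\beta$ is multiplied by $n$ and $\sigma$ by $\sqrt n$. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

In view of the applications, we call the upper bound in Theorem~\ref{thm:main} the achievability part and the lower bound the optimality part.

\subsection{Proof of the Achievability Part: $\beta\in(0,1)$}
For $\alpha\in[\beta,1]$, write
\begin{equation}\label{eq:lambda}
t:=\frac1\alpha,\qquad\lambda:=\frac{\beta(1-\alpha)}{\alpha(1-\beta)}=\frac{\beta(t-1)}{1-\beta}.
\end{equation}
As $\alpha$ goes from $1$ to $\beta$, the parameter $\lambda$ goes from $0$ to $1$. Since $r_y=(K_\alpha(y)\ell_y)^t$, every sample, independent or not, satisfies
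\begin{equation}\label{eq:identity}
\E S_Y^\beta=\Phi_\alpha\sum_yQ_\alpha(y)\,\E\Big[\Big(\sum_i\ell_y(U_i)^t\Big)^\beta\Big].
\end{equation}

\begin{lemma}\label{lem:bound}
If $U$ is independent, then for every $\alpha\in[\beta,1]$,
\begin{equation}
\sD_\beta(U)\le\Delta_{\alpha,\beta}+\E\log(1+2^{W_\alpha})-\lambda\,\E W_\alpha.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $y$, and let $\eta_i:=\ell_y(U_i)$ and $T:=\sum_i\eta_i$. Eq.~\eqref{eq:mean} gives $\E T=1$, so by independence
\begin{equation}\label{eq:loo}
\E[T\,|\,U_i]=\eta_i+\sum_{j\ne i}\E\eta_j\le\eta_i+1.
\end{equation}
H\"older's inequality gives $\sum_i(\eta_i^t)^\beta\eta_i^{1-\beta}\le(\sum_i\eta_i^t)^\beta\,T^{1-\beta}$, and $\beta t+1-\beta=1+\lambda(1-\beta)$. Reading terms with $\eta_i=0$ as zero, we obtain
\begin{align}
\E\Big[\Big(\sum_i\eta_i^t\Big)^\beta\Big]
&\ge\sum_i\E\Big[\eta_i^{1+\lambda(1-\beta)}\,T^{\beta-1}\Big]\nonumber\\
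&\overset{(a)}{\ge}\sum_i\E\Big[\eta_i^{1+\lambda(1-\beta)}(1+\eta_i)^{\beta-1}\Big]\nonumber\\
&\overset{(b)}{=}\sum_xQ_\alpha(x|y)\Big(\frac{\ell_y(x)^\lambda}{1+\ell_y(x)}\Big)^{1-\beta}.
\end{align}
Step $(a)$ is Jensen's inequality given $U_i$ for the convex decreasing function $u\mapsto u^{\beta-1}$, together with Eq.~\eqref{eq:loo}. Step $(b)$ is Eq.~\eqref{eq:mean}. Substituting into Eq.~\eqref{eq:identity} and using the concavity of the logarithm,
\begin{equation}
\log\E S_Y^\beta\ge\log\Phi_\alpha+(1-\beta)\,\E\big[\lambda W_\alpha-\log(1+2^{W_\alpha})\big].
\end{equation}
Dividing by $\beta-1<0$ gives the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:opt}
If $\alpha$ maximizes $\Delta_{\alpha,\beta}$ over $[\beta,1]$, then $\lambda\,\E W_\alpha=|\E W_\alpha|^+$.
\end{lemma}
\begin{IEEEproof}
With sums over the $x$ for which $r_y(x)>0$, we have
\begin{equation}
\frac{d}{dt}\big(t\log K_{1/t}(y)\big)=\log K_\alpha(y)-\alpha\sum_xQ_\alpha(x|y)\log r_y(x)=-\sum_xQ_\alpha(x|y)\log\ell_y(x).
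\end{equation}
Since $\Phi_{1/t}=\sum_yP_Y(y)2^{\beta t\log K_{1/t}(y)}$, it follows that $\frac d{dt}\log\Phi_{1/t}=-\beta\,\E W_\alpha$. By Eq.~\eqref{eq:lambda}, this says that
\begin{equation}
\frac{d}{d\lambda}\Delta_{\alpha,\beta}=\E W_\alpha.
\end{equation}
At a maximum over $\lambda\in[0,1]$, a positive derivative forces $\lambda=1$ and a negative one forces $\lambda=0$. The claim holds in both cases, and also when the derivative is zero.
\end{IEEEproof}

Applying Lemma~\ref{lem:bound} at a maximizing $\alpha$, and then Eq.~\eqref{eq:soft} and Lemma~\ref{lem:opt}, we conclude that
\begin{equation}
\sD_\beta(U)\le G_\beta(\mu)+1+\frac\sigma2+|\E W_\alpha|^+-\lambda\,\E W_\alpha=G_\beta(\mu)+\delta_1.
\end{equation}

\subsection{Proof of the Achievability Part: $\beta\in[1,\infty)$}
Write $\xi_i:=r_Y(U_i)$ and $S:=S_Y=\sum_i\xi_i$. Given $Y$, the $\xi_i$ are independent and their means add up to $1$.

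\textit{Case 1:} $\beta=1$. Here $Q_1=P_{XY}$, $\ell_y=r_y$ and $\E W_1=\Delta_{1,1}$. As in Eq.~\eqref{eq:loo}, $\E[S\,|\,Y,U_i]\le1+\xi_i$. Jensen's inequality and Eqs.~\eqref{eq:mean} and~\eqref{eq:soft} give
\begin{equation}
\sD_1(U)=\sum_i\E[\xi_i\log S]\le\sum_i\E[\xi_i\log(1+\xi_i)]=\E\log(1+2^{W_1})\le G_1(\mu)+\delta_1.
\end{equation}

\textit{Case 2:} $\beta>1$. Let $B:=\E S^\beta$, and note that $\sum_i\E\xi_i^\beta=\Phi_\beta$ by Eq.~\eqref{eq:mean}. Since $S\le2\max\{\xi_i,S-\xi_i\}$,
\begin{equation}
B=\sum_i\E[\xi_iS^{\beta-1}]\le2^{\beta-1}\Big(\Phi_\beta+\sum_i\E\big[\xi_i(S-\xi_i)^{\beta-1}\big]\Big).
\end{equation}
Given $Y$, the variable $\xi_i$ is independent of $S-\xi_i$, and $S-\xi_i\le S$. So the last sum is at most $\E S^{\beta-1}$, which is at most $B^{1-1/\beta}$ by Jensen's inequality. Thus $B\le2^\beta\max\{\Phi_\beta,B^{1-1/\beta}\}$, so that either $B\le2^\beta\Phi_\beta$ or $B\le2^{\beta^2}$. In both cases $B\le2^{\beta^2}\max\{\Phi_\beta,1\}$, which is the bound $\sD_\beta(U)\le G_\beta(\mu)+\delta_1$.

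\subsection{Proof of the Optimality Part}
Now let $U$ be any sample of intensity $\mu$. For $\beta<1$ and $\alpha\in[\beta,1]$ we have $t\ge1$ and $\beta t\le1$. By Eq.~\eqref{eq:super}, Jensen's inequality and Eq.~\eqref{eq:mean},
\begin{equation}
\E\Big[\Big(\sum_i\ell_y(U_i)^t\Big)^\beta\Big]\le\E\Big[\Big(\sum_i\ell_y(U_i)\Big)^{\beta t}\Big]\le1.
\end{equation}
Eq.~\eqref{eq:identity} then gives $\E S_Y^\beta\le\Phi_\alpha$, that is, $\sD_\beta(U)\ge\Delta_{\alpha,\beta}$ for every such $\alpha$.

For $\beta\ge1$, Jensen's inequality and $\E S=1$ give $\sD_\beta(U)\ge0$. Since $S\ge\xi_i$ for each $i$, we also have
\begin{equation}
\E S^\beta\ge\sum_i\E\xi_i^\beta=\Phi_\beta,\qquad\E[S\log S]\ge\sum_i\E[\xi_i\log\xi_i]=\Delta_{1,1}.
\end{equation}
Hence $\sD_\beta(U)\ge|\Delta_{\beta,\beta}|^+$, and Theorem~\ref{thm:main} is proved.

\section{Application 1: Strong Converse Exponent of Privacy Amplification}\label{sec:pa}

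\subsection{Problem and Main Result}
A hash function $h:\X\to[M]$ turns $P_{XY}$ into the distribution $P^h(z,y):=\sum_{x:h(x)=z}P_{XY}(x,y)$. With $\pi_M$ the uniform distribution on $[M]$, its error is
\begin{equation}
\sD_\beta(P_{XY},h):=D_\beta(P^h\|\pi_M\times P_Y).
\end{equation}
In this section and the next, $R\ge0$, and $(M_n)$ is any sequence of positive integers with $R_n:=\frac1n\log M_n\to R$. This covers every way of rounding $2^{nR}$. The strong converse exponent is
\begin{equation}
E^{(\beta)}_{\rm pa}(P_{XY},R):=\inf_{(h_n)}\limsup_{n\to\infty}\frac1n\sD_\beta(P_{XY}^{\times n},h_n),
\end{equation}
where the infimum is over all sequences of functions $h_n:\X^n\to[M_n]$. The formula in the next theorem is that of~\cite[Section~IV]{LLY}.

\begin{theorem}\label{thm:pa}
For all $P_{XY}$, $R\ge0$ and $\beta\in(0,\infty)$, the exponent $E^{(\beta)}_{\rm pa}(P_{XY},R)$ equals
\begin{equation}
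e_{\rm pa}(R):=\begin{cases}\max\limits_{\alpha\in[\beta,1]}\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{R-\widetilde H_{\alpha,\beta}(X|Y)\big\},&\beta\in(0,1)\\ |R-H_\beta(X|Y)|^+,&\beta\in[1,\infty).\end{cases}
\end{equation}
Moreover, with $\delta_n$ given by Eq.~\eqref{eq:delta} for $\mu\equiv1$, we have for every $n$
\begin{equation}\label{eq:pa-n}
n\,e_{\rm pa}(R_n)\le\min_{h_n}\sD_\beta(P_{XY}^{\times n},h_n)\le n\,e_{\rm pa}(R_n)+\delta_n.
\end{equation}
\end{theorem}

\subsection{Proof of the Achievability and Optimality Parts}
Take $\mu\equiv2^{-R_n}$. Then $K_\alpha(y)=2^{(\alpha-1)R_n}\sum_xP_{X|Y}^\alpha(x|y)$. Comparing with Eq.~\eqref{eq:H}, we find
\begin{equation}
\Delta_{\alpha,\beta}=\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{R_n-\widetilde H_{\alpha,\beta}(X|Y)\big\}\quad(\beta\ne1),\qquad\Delta_{1,1}=R_n-H(X|Y).
\end{equation}
Therefore $G_\beta(\mu)=e_{\rm pa}(R_n)$.

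Let $h:\X^n\to[M_n]$ be a possibly random function, and let $Z\sim\pi_{M_n}$ be independent of $h$. For each $x^n\in\X^n$, put $U_{x^n}=x^n$ if $h(x^n)=Z$, and $U_{x^n}=*$ otherwise. Whatever the law of $h$, this is a sample of intensity $1/M_n=\mu^{\times n}$. Its sum is the likelihood ratio
\begin{equation}
S_{y^n}=M_n\sum_{x^n:h(x^n)=Z}P_{X|Y}^{\times n}(x^n|y^n)=\frac{(P^{\times n})^h(Z,y^n)}{\pi_{M_n}(Z)P_Y^{\times n}(y^n)}.
\end{equation}
Averaging over $Z$ and $Y^n$ gives
\begin{equation}\label{eq:pa-avg}
2^{(\beta-1)\sD_\beta(U)}=\E_h\,2^{(\beta-1)\sD_\beta(P_{XY}^{\times n},h)}\quad(\beta\ne1),\qquad\sD_1(U)=\E_h\,\sD_1(P_{XY}^{\times n},h).
\end{equation}

For achievability, choose $h$ uniformly among all functions. Given any value of $Z$, the events $\{h(x^n)=Z\}$ are independent and have probability $1/M_n$. Their joint law does not depend on that value, so $U$ is independent. By Eq.~\eqref{eq:pa-avg}, some realization of $h$ has error at most $\sD_\beta(U)$, and Corollary~\ref{cor:n} gives the upper bound in Eq.~\eqref{eq:pa-n}.

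For optimality, let $h$ be any fixed function. Then $\sD_\beta(U)=\sD_\beta(P_{XY}^{\times n},h)$, and Corollary~\ref{cor:n} gives the lower bound in Eq.~\eqref{eq:pa-n}.

The function $e_{\rm pa}$ is $1$-Lipschitz, because $\lambda\in[0,1]$, and $\delta_n/n\to0$. Dividing Eq.~\eqref{eq:pa-n} by $n$ and letting $n\to\infty$ proves Theorem~\ref{thm:pa}.

\section{Application 2: Strong Converse Exponent of Soft Covering}\label{sec:sc}

\subsection{Problem and Main Result}
A codebook $\C=(X(m))_{m\in[M]}$ of independent codewords with law $P_X$ induces the output distribution $P_{Y|\C}(y):=\frac1M\sum_mP_{Y|X}(y|X(m))$. Its error is
\begin{equation}
\sD_\beta(P_{XY},\C):=\begin{cases}\frac1{\beta-1}\log\E_\C\sum_yP_{Y|\C}^\beta(y)P_Y^{1-\beta}(y),&\beta\ne1\\ \E_\C D_1(P_{Y|\C}\|P_Y),&\beta=1.\end{cases}
\end{equation}
Let $\C_n$ consist of $M_n$ independent codewords with law $P_X^{\times n}$. The strong converse exponent is
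\begin{equation}
E^{(\beta)}_{\rm sc}(P_{XY},R):=\lim_{n\to\infty}\frac1n\sD_\beta(P_{XY}^{\times n},\C_n).
\end{equation}
The formula in the next theorem is that of~\cite[Section~V]{LLY}.

\begin{theorem}\label{thm:sc}
For all $P_{XY}$, $R\ge0$ and $\beta\in(0,\infty)$, the limit $E^{(\beta)}_{\rm sc}(P_{XY},R)$ exists and equals
\begin{equation}
e_{\rm sc}(R):=\begin{cases}\max\limits_{\alpha\in[\beta,1]}\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{\widetilde I_{\alpha,\beta}(X:Y)-R\big\},&\beta\in(0,1)\\ |I_\beta(X:Y)-R|^+,&\beta\in[1,\infty).\end{cases}
\end{equation}
Moreover, with $\delta_n$ given by Eq.~\eqref{eq:delta} for $\mu=P_X$, we have for every $n$
\begin{equation}\label{eq:sc-n}
n\,e_{\rm sc}(R_n)\le\sD_\beta(P_{XY}^{\times n},\C_n)\le n\,e_{\rm sc}(R_n)+\delta_n.
\end{equation}
\end{theorem}

\subsection{Proof of the Achievability and Optimality Parts}
Take $\mu=2^{R_n}P_X$. Then $K_\alpha(y)=2^{(1-\alpha)R_n}\sum_xP_X^{1-\alpha}(x)P_{X|Y}^\alpha(x|y)$. Comparing with Eq.~\eqref{eq:I}, we find
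\begin{equation}
\Delta_{\alpha,\beta}=\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{\widetilde I_{\alpha,\beta}(X:Y)-R_n\big\}\quad(\beta\ne1),\qquad\Delta_{1,1}=I(X:Y)-R_n.
\end{equation}
Therefore $G_\beta(\mu)=e_{\rm sc}(R_n)$.

The codewords $U_m=X^n(m)$ form an independent sample of intensity $M_nP_X^{\times n}=\mu^{\times n}$. By Bayes' rule,
\begin{equation}
S_{y^n}=\frac1{M_n}\sum_m\frac{P_{X|Y}^{\times n}(U_m|y^n)}{P_X^{\times n}(U_m)}=\frac{P_{Y^n|\C_n}(y^n)}{P_Y^{\times n}(y^n)}.
\end{equation}
Hence $\sD_\beta(U)=\sD_\beta(P_{XY}^{\times n},\C_n)$, and Corollary~\ref{cor:n} gives both bounds in Eq.~\eqref{eq:sc-n}. Since $e_{\rm sc}$ is $1$-Lipschitz and $\delta_n/n\to0$, Theorem~\ref{thm:sc} follows.

\section{Conclusion and Discussion}\label{sec:con}
The two exponent formulas of~\cite{LLY} are the cases $\mu\equiv2^{-R}$ and $\mu=2^RP_X$ of one moment estimate. The proof also accounts for their form when $\beta<1$. The two parameters of $\widetilde H_{\alpha,\beta}$ and $\widetilde I_{\alpha,\beta}$ appear in the normalizing constant $\Phi_\alpha$ of Eq.~\eqref{eq:identity}, and $[\beta,1]$ is the range of $\alpha$ in which both $t\ge1$ and $\beta t\le1$.

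Two questions remain outside this argument. We have not tried to optimize the error $\delta_n$, and it would be interesting to find the true order of the gaps in Eqs.~\eqref{eq:pa-n} and~\eqref{eq:sc-n}. Also, Eq.~\eqref{eq:identity} uses commutativity, so the proof does not recover the quantum results of~\cite{RT,LQZ2,LL}. We do not know whether those results have a comparably direct proof.

\end{document}
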